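\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Localization of maximal inequalities]{Distance functions and localization of\\ maximal inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,d,\mu)$ be a metric measure space, and let $M_R$ be the centered Hardy--Littlewood maximal operator with radii in $R\subseteq(0,\infty)$. Suppose that, for some $n\ge 1$, multiplying the radius of a ball by $1+\frac1n$ multiplies its measure by at most $K$. We give a one-page proof that for $1\le p<\infty$,
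$$
\|M_R\|_{L_p(X)\to L_{p,\infty}(X)}\le 8K^{1/p}+8\sup_{r>0}\left\|M_{R\cap[r,nr]}\right\|_{L_p(X)\to L_{p,\infty}(X)}.
$$
This is the localization theorem of Naor and Tao, with a better dependence on $K$. The proof uses no martingales, random partitions, covering lemmas or selection process. We discard at most half of a level set by one application of Markov's inequality, and then decompose the function according to the distance from what remains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(X,d,\mu)$ is a \emph{metric measure space}: the metric space $(X,d)$ is separable, $\mu$ is a Radon measure, and each closed ball $B(x,r)\eqdef\{y\in X:\ d(x,y)\le r\}$ with $r>0$ has positive and finite measure. For a set of radii $R\subseteq(0,\infty)$, the averaging operators and the \emph{Hardy--Littlewood maximal operator} are
$$
A_rf(x)\eqdef\frac{1}{\mu(B(x,r))}\int_{B(x,r)}|f|\,d\mu,
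\qquad
M_Rf(x)\eqdef\sup_{r\in R}A_rf(x).
$$
We write $M=M_{(0,\infty)}$ and $M_\emptyset=0$. For $1\le p<\infty$, the \emph{weak $(p,p)$ norm} $\|M_R\|_{L_p(X)\to L_{p,\infty}(X)}$ is the smallest $C\in[0,\infty]$ such that
$$
\mu(M_Rf>\lambda)\le \frac{C^p}{\lambda^p}\|f\|_{L_p(X)}^p
$$
for every $f\in L_p(X)$ and $\lambda>0$. The notation $\lesssim$ indicates an inequality that holds up to an absolute constant factor.

When $X$ is an $n$-dimensional normed space with Lebesgue measure, the Vitali covering lemma bounds the weak $(1,1)$ norm of $M$ by a quantity exponential in $n$. Stein and Str\"omberg~\cite{SS} lowered this to $O(n\log n)$, and to $O(n)$ for Euclidean balls. A recent preprint of Spector and Stockdale~\cite{SpSt} gives $O(\sqrt n\log n)$ in the Euclidean case, while for cubes the norm is unbounded in $n$, by a theorem of Aldaz~\cite{Ald11}. Naor and Tao~\cite{NT} found a principle behind the $O(n\log n)$ estimate: if the measure of balls grows regularly, then the weak type norm of $M_R$ is already determined, up to constants, by the radii in intervals of the form $[r,nr]$. Our purpose is to give a short proof of this principle.

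\subsection{The localization theorem}

Following~\cite{NT}, call $(X,d,\mu)$ \emph{$n$-microdoubling with constant $K$} if
\begin{equation}\label{eq:micro}
\mu\left(B\left(x,\left(1+\frac1n\right)r\right)\right)\le K\mu(B(x,r))
\end{equation}
for all $x\in X$ and $r>0$. An $n$-dimensional normed space has this property with $K=e$.

\begin{theorem}[Localization]\label{thm:local}
Let $n,K,p\in[1,\infty)$ and $\emptyset\ne R\subseteq(0,\infty)$. Suppose that~\eqref{eq:micro} holds for all $x\in X$ and $r\in R$, and put
$$
Q\eqdef\sup_{r>0}\left\|M_{R\cap[r,nr]}\right\|_{L_p(X)\to L_{p,\infty}(X)}.
$$
Then
\begin{equation}\label{eq:main}
\|M_R\|_{L_p(X)\to L_{p,\infty}(X)}\le 2\left(4K+4Q^p\right)^{1/p}\le 8\left(K^{1/p}+Q\right).
\end{equation}
\end{theorem}

\begin{remark}
The main result of Naor and Tao~\cite[Theorem~1.1]{NT} states that if $n\ge1$, $K\ge5$, $p\ge 1$, and~\eqref{eq:micro} holds for all $x\in X$ and $r>0$, then
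\begin{equation}\label{eq:NT}
\|M_R\|_{L_p(X)\to L_{p,\infty}(X)}\lesssim K+\left(1+\frac{\log\log K}{1+\log n}\right)^{1/p}Q.
\end{equation}
Since $K^{1/p}\le K$ and $\log\log K>0$, Theorem~\ref{thm:local} implies~\eqref{eq:NT} in the whole range of parameters. It also shows that the term with $\log\log K$ is unnecessary. In the other direction, the left-hand side of~\eqref{eq:main} is clearly at least $Q$. For $n=p=1$ the order of the additive term is also correct: the translation invariant example in~\cite[Theorem~1.3]{NT} has $Q=1$ and weak $(1,1)$ norm at least $K/48$.
\end{remark}

\subsection{Weak $(1,1)$ norm bounds}

The space is \emph{strongly $n$-microdoubling with constant $K$} if
\begin{equation}\label{eq:strong}
\forall x\in X\ \forall r>0\ \forall y\in B(x,r),\quad
\mu\left(B\left(y,\left(1+\frac1n\right)r\right)\right)\le K\mu(B(x,r)).
\end{equation}
We recall from~\cite{NT} how localization yields dimension bounds in such a space. Let $n\ge 2$. By Tonelli's theorem and~\eqref{eq:strong}, each $A_s$ has norm at most $K$ on $L_1(X)$. If $s=(1+\frac1n)r$, then~\eqref{eq:micro} gives $M_{[r,s]}f\le KA_sf$, so $M_{[r,s]}$ has norm at most $K^2$ on $L_1(X)$. Any interval $[t,nt]$ is covered by $\lceil 2n\log n\rceil$ such intervals $[r,s]$, and it contains at most $1+\log_2n$ elements of $2^\Z=\{2^k:\ k\in\Z\}$. The triangle inequality in $L_1(X)$ now bounds $Q$, and Theorem~\ref{thm:local} gives the following form of~\cite[Corollary~1.2]{NT}.

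\begin{corollary}\label{cor:bounds}
If $n\ge2$ and $(X,d,\mu)$ satisfies~\eqref{eq:strong}, then
$$
\|M\|_{L_1(X)\to L_{1,\infty}(X)}\lesssim K^2n\log n
\qquad\text{and}\qquad
\left\|M_{2^\Z}\right\|_{L_1(X)\to L_{1,\infty}(X)}\lesssim K\log n.
$$
\end{corollary}

For normed spaces these bounds are due, respectively, to Stein and Str\"omberg~\cite{SS} and to Men\'arguez and Soria~\cite{MS}. They can also be reached without localization, through Lindenstrauss' random covering argument~\cite{Lin} (see~\cite[Section~4]{NT}), or through the metric version of the Stein--Str\"omberg covering theorem due to Aldaz~\cite{Ald17}.

\subsection{Random partitions, selection processes and distance functions}

We know of two earlier proofs of the localization theorem. Naor and Tao construct a random tree of partitions of $X$, estimate the probability that a small ball is cut, and apply a modified Doob inequality to the resulting filtration. The closest work to ours is the deterministic proof of Criado and Soria~\cite[Theorem~2.1]{CS}. They reduce to a set $\{\lambda<M_Rf\le2\lambda\}$ and to a finite family of balls, separate even and odd scales, and form disjoint sets from small concentric balls. They then run a Stein--Str\"omberg selection process from large scales to small ones, and finish with an absorption argument. The coefficient of $Q$ produced in this way grows polynomially with $K$.

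Two of our ingredients come from these works. The function $G$ in~\eqref{eq:G} below is a continuous version of the weighted sum of indicators of enlarged balls used in~\cite{SS,CS,Ald17}, where it is likewise combined with Markov's inequality and the triangle inequality. The plan of applying each block of radii to its own piece of $f$ underlies the modified Doob inequality of~\cite{NT}, and is explicit in~\cite{CS}. We also use two standard devices. One is to prove a weak type bound by passing to a subset of at least half the measure, as in time-frequency analysis (see, e.g.,~\cite{MTT}). The other is to decompose space by the distance to a closed set, which goes back to Whitney and Marcinkiewicz (see~\cite[Chapters~I and~VI]{Stein}).

The simplification is that nothing has to be constructed scale by scale. We form $G$ once, from \emph{all} the centers in a level set. Its integral is at most $K$ times the measure of that set, so $G\le2K$ on a subset $F$ of half the measure. A ball of radius $r$ centered in $F$ then splits into two parts. The points within distance $r/n$ of $F$ are controlled by the value of $G$ at a nearest point of $F$ (Section~\ref{sec:overlap}). The other points are at distance between $r/n$ and $r$ from $F$. Thus such a point determines $r$ up to a factor of $n$, and this is exactly the localization (Section~\ref{sec:local}).

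\section{An overlap estimate}\label{sec:overlap}

We take all functions to be Borel. Since $X$ is separable, $d$ is measurable for the product of the Borel $\sigma$-algebras, and since balls have finite measure, $\mu$ is $\sigma$-finite. Tonelli's theorem therefore applies to the integrals below. As $\mu$ is Radon, the measure of a Borel set is the supremum of the measures of its compact subsets.

\begin{lemma}\label{lem:overlap}
Assume that~\eqref{eq:micro} holds for all $x\in X$ and $r\in R$. Let $E\subseteq X$ be a Borel set with $0<\mu(E)<\infty$, let $r:E\to R$ be a Borel function, and write $B_x=B(x,r(x))$. There is a compact set $F\subseteq E$ with $\mu(F)\ge\frac12\mu(E)$ such that the sets
$$
N_x\eqdef\left\{y\in B_x:\ d(y,F)\le\frac{r(x)}{n}\right\}
$$
satisfy
\begin{equation}\label{eq:overlap}
\forall y\in X,\quad \int_E\frac{\1_{N_x}(y)}{\mu(B_x)}\,d\mu(x)\le2K.
\end{equation}
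\end{lemma}

\begin{proof}
Let $B_x^*=B\left(x,(1+\frac1n)r(x)\right)$, and for $z\in X$ put
\begin{equation}\label{eq:G}
G(z)\eqdef\int_E\frac{\1_{B_x^*}(z)}{\mu(B_x)}\,d\mu(x).
\end{equation}
By Tonelli's theorem and~\eqref{eq:micro}, $\int_XG\,d\mu\le K\mu(E)$. Markov's inequality gives $\mu(G>2K)<\frac12\mu(E)$, so there is a compact set $F\subseteq E\cap\{G\le2K\}$ with $\mu(F)\ge\frac12\mu(E)$.

Given $y\in X$, let $z$ be a point of $F$ nearest to $y$. If $y\in N_x$, then
$$
d(x,z)\le d(x,y)+d(y,F)\le r(x)+\frac{r(x)}{n}.
$$
Thus $\1_{N_x}(y)\le\1_{B_x^*}(z)$ for every $x\in E$, and the integral in~\eqref{eq:overlap} is at most $G(z)\le2K$.
\end{proof}

\section{Localization of maximal inequalities}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $Q<\infty$. Fix $0\le f\in L_p(X)$ and a Borel set $E\subseteq\{M_Rf>2\}$ with $0<\mu(E)<\infty$. By homogeneity and $\sigma$-finiteness, \eqref{eq:main} will follow once we show that
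\begin{equation}\label{eq:goal}
\mu(E)\le\left(4K+4Q^p\right)\int_Xf^p\,d\mu.
\end{equation}
Choose a Borel function $r:E\to R$ with $A_{r(x)}f(x)>2$ for all $x\in E$.\footnote{Let $R_0$ consist of a countable dense subset of $R$ together with the countably many points of $R$ that are isolated from the right. Since balls are closed, $r\mapsto A_rf(x)$ is right-continuous, and so $M_Rf=M_{R_0}f$. Enumerate $R_0$ and let $r(x)$ be the first radius for which the average exceeds $2$. This also shows that the maximal functions we consider are Borel.} Let $B_x$, $F$ and $N_x$ be as in Lemma~\ref{lem:overlap}. Since $\int_{B_x}f\,d\mu>2\mu(B_x)$, the set $F$ is the union of
$$
F_1\eqdef\left\{x\in F:\ \int_{N_x}f\,d\mu>\mu(B_x)\right\}
\quad\text{and}\quad
F_2\eqdef\left\{x\in F:\ \int_{B_x\setminus N_x}f\,d\mu>\mu(B_x)\right\}.
$$

If $x\in F_1$, then Jensen's inequality, applied to $f\1_{N_x}$ on $B_x$, gives $\int_{N_x}f^p\,d\mu>\mu(B_x)$. Hence, by Tonelli's theorem,
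\begin{equation}\label{eq:near}
\mu(F_1)\le\int_E\frac{1}{\mu(B_x)}\int_{N_x}f(y)^p\,d\mu(y)\,d\mu(x)
\stackrel{\eqref{eq:overlap}}{\le}2K\int_Xf^p\,d\mu.
\end{equation}

To estimate $\mu(F_2)$, note that if $x\in F$ and $y\in B_x\setminus N_x$, then
\begin{equation}\label{eq:shell}
\frac{r(x)}{n}<d(y,F)\le d(y,x)\le r(x).
\end{equation}
For $n=1$ this is impossible, so $F_2=\emptyset$. For $n>1$, consider the shells
$$
S_k\eqdef\left\{y\in X:\ n^{k-1}<d(y,F)\le n^{k+1}\right\},\qquad k\in\Z.
$$
No point lies in more than two of them. Given $x\in F_2$, choose $k$ with $r(x)\in[n^k,n^{k+1}]$. By~\eqref{eq:shell} we have $B_x\setminus N_x\subseteq S_k$, and therefore $M_{R\cap[n^k,n^{k+1}]}(f\1_{S_k})(x)>1$. The definition of $Q$ now yields
\begin{equation}\label{eq:far}
\mu(F_2)\le\sum_{k\in\Z}\mu\left(M_{R\cap[n^k,n^{k+1}]}(f\1_{S_k})>1\right)
\le Q^p\sum_{k\in\Z}\int_{S_k}f^p\,d\mu\le2Q^p\int_Xf^p\,d\mu.
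\end{equation}
Since $\mu(E)\le2\mu(F)\le 2\mu(F_1)+2\mu(F_2)$, the estimates~\eqref{eq:near} and~\eqref{eq:far} prove~\eqref{eq:goal}.
\end{proof}

\end{document}
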